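\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Sym}{\mathrm{Sym}^2(T^*M)}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Lie}{\mathscr{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Linear stability of compact shrinking Ricci solitons]
{A short proof of the linear stability criterion for compact shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Cao and Zhu on the linear stability of
compact shrinking Ricci solitons. A single linearization of the soliton equation
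yields both the second variation of Perelman's $\nu$-entropy and all the
identities that are needed for the weighted Lichnerowicz operator. The explicit
formula for the stability operator is not used, and the strict eigenvalue bound
on Lie derivatives of the metric follows from an integration by parts on
$1$-forms.
\end{abstract}
\maketitle

\section{Introduction}

This paper revisits the work of Cao and Zhu \cite{CZ23}, who characterized the
linearly stable compact shrinking Ricci solitons by the sign of a Lichnerowicz
type operator. Our aim is to prove their two main theorems by a shorter route.

Throughout, $M^n$ is a compact connected manifold without boundary. A triple
$(M^n,g,f)$ is a {\it gradient shrinking Ricci soliton} if
\begin{equation}\label{soliton}
Rc+\nabla^2f=\frac{1}{2\tau}g
\end{equation}
for a constant $\tau>0$. Such metrics evolve self-similarly under the Ricci flow,
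and those with constant $f$ are the positive Einstein metrics.

Perelman \cite{P} gave \eqref{soliton} a variational meaning. His $\nu$-entropy
of a metric $\hat g$ is
\[
\nu(\hat g)=\inf\int_M\big[\hat\tau(\hat R+|\nabla\hat f|^2)+\hat f-n\big]
(4\pi\hat\tau)^{-\frac n2}e^{-\hat f}\,d\hat V,
\]
where the infimum runs over all $\hat f\in C^\infty(M)$ and $\hat\tau>0$ with
$(4\pi\hat\tau)^{-n/2}\int_Me^{-\hat f}d\hat V=1$. It is unchanged by
diffeomorphisms and by rescaling. Every compact shrinking Ricci soliton is
gradient and is a critical point of $\nu$. The soliton is called {\it linearly
stable} if $\delta^2_g\nu(h,h)\le0$ for all $h$ in the space $\Sym$ of smooth
symmetric $2$-tensors.

Cao, Hamilton and Ilmanen \cite{CHI} computed $\delta^2_g\nu$ at positive Einstein
metrics; see also Cao--He \cite{CH}. For general compact shrinkers, Cao and Zhu
\cite{CZ12} expressed $\delta^2_g\nu$ through an explicit nonlocal
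{\it stability operator} $N_f$; see also Hall--Murphy \cite{HM}. The leading
part of $N_f$ is
\[
\cL_fh=\frac12\Delta_fh+Rm(h,\cdot),\qquad
\Delta_f=\Delta-\nabla_{\nabla f},\qquad Rm(h,\cdot)_{ik}=R_{ijkl}h_{jl}.
\]
Let $\div_fh=e^f\div(e^{-f}h)$, and let $\div_f^\dagger$ be its adjoint for the
inner product
\[
(\cdot,\cdot)_f=\int_M\langle\cdot,\cdot\rangle\,e^{-f}dV .
\]
One has $\div_fRc=0$ (this is reproved in Lemma \ref{identities}), and so there
is a $(\cdot,\cdot)_f$-orthogonal decomposition
\begin{equation}\label{decomp}
\Sym=\Img(\div_f^\dagger)\oplus\bR\cdot Rc\oplus\Ker(\div_f)_0,
\end{equation}
where $\Ker(\div_f)_0=\{h:\ \div_fh=0,\ (h,Rc)_f=0\}$. The results to be proved
are the following.

\begin{theorem}[Cao--Zhu \cite{CZ23}]\label{thm1}
Let $(M^n,g,f)$ be a compact shrinking Ricci soliton satisfying \eqref{soliton}.
\begin{itemize}
\item[(i)] Each summand in \eqref{decomp} is preserved by $\cL_f$, and the
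summands are pairwise orthogonal for $\delta^2_g\nu$.
\item[(ii)] Every eigenvalue $\lambda$ of $\cL_f$ on $\Img(\div_f^\dagger)$
satisfies $\lambda<\frac1{4\tau}$.
\end{itemize}
\end{theorem}

\begin{theorem}[Cao--Zhu \cite{CZ23}]\label{thm2}
For a compact shrinking Ricci soliton $(M^n,g,f)$, linear stability is equivalent
to the inequality $(\cL_fh,h)_f\le0$ for all $h\in\Ker(\div_f)_0$.
\end{theorem}

The proof in \cite{CZ23} starts from the formula for $N_f$, whose derivation in
\cite{CZ12} requires finding the variations of the minimizers $\hat f$ and
$\hat\tau$. It then uses a list of commutator identities, due to Mehrmohamadi and
Razavi \cite{MR} and to Colding and Minicozzi \cite{CM}. For part (ii) it shows
that $N_f$ annihilates $\Img(\div_f^\dagger)$, derives a scalar eigenvalue
equation, and treats two cases, one of them by the spectral gap of $\Delta_f$ on
functions. Earlier, Kr\"oncke \cite[Remark 3.6]{K} had used the symmetries of
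$\nu$ to reduce $\delta^2_g\nu$ to $\Ker(\div_f)_0$. His remark gives Theorem
\ref{thm2} and the orthogonality in Theorem \ref{thm1}(i). It also takes the
formula for $N_f$ as its starting point, and it does not treat part (ii).

Here we linearize the soliton equation once, with $\nabla f$ replaced by a freely
varying vector field (Lemma \ref{linearization}). Modulo Lie derivatives and
multiples of $g$, the result is $-\cL_f$. Along a family of diffeomorphisms, this
gives the only commutator identity we need. Along the minimizers of the entropy,
it gives the second variation; the variations of $\hat f$ and $\hat\tau$ appear
only in the discarded terms, so they are never computed. For part (ii), we pass
from an eigentensor $h$ to the $1$-form $\div_fh$ and go no further. At that level
the bound says only that $\div_fh$ is not parallel, so neither a spectral gap nor
a division into cases is needed.

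\begin{remark}
Several ingredients come from earlier work. Lemma \ref{linearization} is the
cancellation behind DeTurck's trick \cite{D}, and a version with a potential
function is \cite[Lemma 2.3]{CZ12}. The identities of Lemma \ref{identities} are
known \cite{CZ12,MR,CM}, and we prove them by the method that Brendle used for
steady solitons \cite[Section 4]{B}. Our use of the symmetries of $\nu$ follows
Kr\"oncke. The idea of bounding eigenvalues of $\cL_f$ through commutator
identities is in \cite{MR,CZ23}. What is offered here is the direct proof of
part (ii), and an arrangement of the whole argument in which $N_f$ plays no role.
\end{remark}

\section{Preliminaries}

Rescaling $g$ preserves $\nu$, the summands in \eqref{decomp}, and the
eigenvalues of $\tau\cL_f$. We may therefore take $\tau=1$, and we add a constant
to $f$ so that $(4\pi)^{-n/2}\int_Me^{-f}dV=1$. We identify $1$-forms with vector
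fields by means of $g$ and put $X=\nabla f$. Then \eqref{soliton} reads
\begin{equation}\label{soliton1}
Rc+\frac12\Lie_Xg=\frac12g,\qquad\text{that is,}\qquad
\nabla_iX_j=\frac12g_{ij}-R_{ij}.
\end{equation}
Our curvature convention is $Rm(g,\cdot)=Rc$, so that $\cL_fg=Rc$. Integration by
parts gives
\[
\div_f^\dagger Z=-\frac12\Lie_Zg,\qquad (\Delta_fT,T')_f=-(\nabla T,\nabla T')_f
\]
for vector fields $Z$ and tensors $T,T'$. In particular, $\cL_f$ is symmetric for
$(\cdot,\cdot)_f$. Since $\div_f^\dagger$ has injective symbol, $\Sym$ is the
orthogonal direct sum of $\Img(\div_f^\dagger)$ and $\Ker(\div_f)$ \cite{BE}.

We also use the classical variation of the Ricci tensor in a direction $h$
\cite[Proposition 2.3.7]{T}:
\begin{equation}\label{dRc}
\delta Rc=-\frac12\Delta h-Rm(h,\cdot)+\frac12(Rc\circ h+h\circ Rc)
+\frac12\Lie_{\beta(h)}g,
\end{equation}
where $(A\circ B)_{ij}=A_{ik}B_{kj}$ and $\beta(h)=\div h-\frac12\nabla\tr h$.

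About the entropy we need only that it is differentiable, as the definition of
linear stability presupposes, and Perelman's first variation formula. Both
statements can be found in \cite[Proposition 3.3, Remark 3.4 and Lemma 4.1]{K}.

\begin{theorem}[Perelman \cite{P}, Kr\"oncke \cite{K}]\label{first}
For $\hat g$ in a $C^{2,\alpha}$-neighborhood of $g$, the infimum $\nu(\hat g)$ is
attained at a unique pair $(\hat f,\hat\tau)$, which at $\hat g=g$ is $(f,1)$.
Both $\nu(\hat g)$ and $(\hat f,\hat\tau)\in C^{2,\alpha}(M)\times\bR$ depend
analytically on $\hat g$, and
\begin{equation}\label{dnu}
\delta_{\hat g}\nu(k)=-\frac{\hat\tau}{(4\pi\hat\tau)^{n/2}}\int_M
\Big\langle Rc(\hat g)+\hat\nabla^2\hat f-\frac{\hat g}{2\hat\tau},\,k
\Big\rangle_{\hat g}\,e^{-\hat f}d\hat V .
\end{equation}
\end{theorem}

For a metric $\hat g$, a vector field $\hat X$ and a number $\hat\tau>0$, define
\[
S(\hat g,\hat X,\hat\tau)=Rc(\hat g)+\frac12\Lie_{\hat X}\hat g
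-\frac{\hat g}{2\hat\tau}.
\]
By \eqref{soliton1}, $S(g,X,1)=0$.

\begin{lemma}\label{linearization}
The variation of $S$ at $(g,X,1)$ in the direction $(h,Y,\sigma)$ is
\begin{equation}\label{dS}
\delta S=-\cL_fh+\frac12\Lie_{\beta(h)+Y}\,g+\frac\sigma2g .
\end{equation}
\end{lemma}

\begin{proof}
We have $\delta S=\delta Rc+\frac12(\Lie_Xh-h)+\frac12\Lie_Yg+\frac\sigma2g$.
Substituting \eqref{soliton1} into
$(\Lie_Xh)_{ij}=\nabla_Xh_{ij}+h_{kj}\nabla_iX_k+h_{ik}\nabla_jX_k$ gives
\[
\frac12(\Lie_Xh-h)=\frac12\nabla_Xh-\frac12(Rc\circ h+h\circ Rc).
\]
Adding \eqref{dRc}, we obtain \eqref{dS}.
\end{proof}

\begin{lemma}\label{identities}
For every vector field $Z$,
\begin{equation}\label{comm}
\cL_f\div_f^\dagger Z=\frac12\div_f^\dagger\Big(\Delta_fZ+\frac12Z\Big).
\end{equation}
Moreover, $\div_fRc=0$ and $\cL_fRc=\frac12Rc$.
\end{lemma}

\begin{proof}
The Ricci identity gives
\[
\beta(\Lie_Zg)_j=\Delta Z_j+\nabla_i\nabla_jZ_i-\nabla_j\nabla_iZ_i
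=\Delta Z_j+R_{ij}Z_i,
\]
while $[Z,X]=\nabla_ZX-\nabla_XZ=\frac12Z-Rc(Z)-\nabla_XZ$ by \eqref{soliton1}.
Hence
\begin{equation}\label{bracket}
\beta(\Lie_Zg)+[Z,X]=\Delta_fZ+\frac12Z .
\end{equation}
If $\varphi_s$ is the flow of $Z$, then
$S(\varphi_s^*g,\varphi_s^*X,1)=\varphi_s^*S(g,X,1)=0$. So \eqref{dS} vanishes for
$(h,Y,\sigma)=(\Lie_Zg,[Z,X],0)$. In view of \eqref{bracket}, this is
\eqref{comm}.

Now take $Z=X$ in \eqref{bracket}. The contracted Bianchi identity says that
$\beta(Rc)=0$, so $\beta(\Lie_Xg)=\beta(g-2Rc)=0$. Thus $\Delta_fX+\frac12X=0$,
and \eqref{comm} gives $\cL_f\nabla^2f=0$. Applying $\div_f$ and $\cL_f$ to
$Rc=\frac12g-\nabla^2f$, we get
\[
\div_fRc=-\frac12X-\Delta_fX=0,\qquad \cL_fRc=\frac12\cL_fg=\frac12Rc .\qedhere
\]
\end{proof}

\section{Proof of the Main Theorems}

We keep the normalization $\tau=1$ and write
$\cG=\Img(\div_f^\dagger)\oplus\bR\cdot Rc$, so that $\Ker(\div_f)_0$ is the
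orthogonal complement of $\cG$. By \eqref{soliton1},
\begin{equation}\label{G}
\cG=\{\Lie_Zg+cg:\ Z\text{ a vector field},\ c\in\bR\}.
\end{equation}
The two parts of Theorem \ref{thm1} are contained in the next two propositions.

\begin{proposition}\label{hessian}
The operator $\cL_f$ preserves each summand in \eqref{decomp}. If $h_0,k_0$ denote
the components of $h,k\in\Sym$ in $\Ker(\div_f)_0$, then
\begin{equation}\label{d2nu}
\delta^2_g\nu(h,k)=(4\pi)^{-n/2}(\cL_fh_0,k_0)_f .
\end{equation}
In particular, the summands are pairwise orthogonal for $\delta^2_g\nu$.
\end{proposition}

\begin{proof}
By Lemma \ref{identities}, $\cL_f$ preserves the first two summands. Being
symmetric, it also preserves their orthogonal complement.

Put $g_s=g+sh$. By Theorem \ref{first},
$\delta^2_g\nu(h,k)=\frac{d}{ds}\big|_{s=0}\delta_{g_s}\nu(k)$ is a symmetric
bilinear form, and $\delta_g\nu=0$.

Let $k=\Lie_Zg+cg\in\cG$. Since $\nu$ is invariant under diffeomorphisms and
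rescaling, $\delta_{g_s}\nu(\Lie_Zg_s+cg_s)=0$ for all small $s$. Differentiating
at $s=0$ gives
\[
\delta^2_g\nu(h,k)=-\delta_g\nu(\Lie_Zh+ch)=0 .
\]
By symmetry, it remains to prove \eqref{d2nu} for $h,k\in\Ker(\div_f)_0$.

Let $(f_s,\tau_s)$ be the minimizing pair of $g_s$. The tensor paired with $k$ in
\eqref{dnu} is $S(g_s,\nabla^{g_s}f_s,\tau_s)$. It vanishes at $s=0$, so no other
factor contributes to the derivative, and
\[
\delta^2_g\nu(h,k)=-(4\pi)^{-n/2}(\delta S,k)_f .
\]
Here $\delta S$ is given by \eqref{dS} for some $C^1$ vector field $Y$ and some
$\sigma\in\bR$. Whatever these are, the last two terms of \eqref{dS} are
orthogonal to $k$, because $\div_fk=0$ and $g\in\cG$. Therefore
$-(\delta S,k)_f=(\cL_fh,k)_f$.
\end{proof}

\begin{proposition}\label{eigen}
Suppose that $\cL_fh=\lambda h$ and that $\omega=\div_fh$ is not identically zero.
Then
\[
\lambda=\frac14-\frac{\|\nabla\omega\|_f^2}{2\|\omega\|_f^2}<\frac14 .
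\]
This applies to every eigentensor of $\cL_f$ in $\Img(\div_f^\dagger)$.
\end{proposition}

\begin{proof}
We have $\|\omega\|_f^2=(h,\div_f^\dagger\omega)_f=-(h,\nabla\omega)_f$, so
$\nabla\omega\not\equiv0$. By the symmetry of $\cL_f$ and \eqref{comm},
\[
\lambda\|\omega\|_f^2=(h,\cL_f\div_f^\dagger\omega)_f
=\frac12\Big(\omega,\Delta_f\omega+\frac12\omega\Big)_f
=\frac14\|\omega\|_f^2-\frac12\|\nabla\omega\|_f^2 .
\]
Finally, if $h=\div_f^\dagger Z\ne0$, then $(\omega,Z)_f=\|h\|_f^2>0$, so
$\omega\not\equiv0$.
\end{proof}

This completes the proof of Theorem \ref{thm1}.

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{d2nu}, $\delta^2_g\nu(h,h)=(4\pi)^{-n/2}(\cL_fh_0,h_0)_f$, and $h_0$
ranges over all of $\Ker(\div_f)_0$ as $h$ ranges over $\Sym$.
\end{proof}

\begin{remark}
The operator $N_f$ is the symmetric operator satisfying
$\delta^2_g\nu(h,k)=(4\pi)^{-n/2}(N_fh,k)_f$. Thus \eqref{d2nu} says that
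$N_fh=\cL_fh_0$. This recovers the description of $N_f$ in
\cite[Proposition 3.3]{CZ23}, including the result of \cite{MR} that $N_f$
vanishes on $\Img(\div_f^\dagger)$.
\end{remark}

\begin{remark}
The constant $\frac14$ cannot be lowered independently of the dimension. On the
round sphere $\mathbb S^n$ with $Rc=\frac12g$, a first spherical harmonic $u$
satisfies $\nabla^2u=-\frac{u}{2(n-1)}g$. Hence $ug\in\Img(\div_f^\dagger)$, and
\[
\cL_f(ug)=\frac12(\Delta u+u)g=\frac{n-2}{4(n-1)}\,ug .
\]
\end{remark}

\end{document}
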